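# Counting the Fermi surfaces of holographic fermions in charged dilaton black branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a massless probe fermion in the extremal dilaton black brane joining a Lifshitz-like horizon to $AdS_4$, analytically and for every dilaton coupling and charge $q$. The Fermi momenta $k_1>k_2>\cdots$ correspond one to one to the positive integers $j<q/q_c$, where $q_c$ is fixed by one integral of the gauge potential. Odd $j$ belong to the relativistic fixed point and even $j$ to the non-relativistic one. We prove that every Fermi velocity lies strictly between 0 and 1, obtain the line shape with the exact prefactor of the width, and derive the dispersion and width of the flat band. For a positive bulk mass we show that the Fermi velocity does vanish at certain charges.

## I. Introduction

Holography gives computable examples of Fermi surfaces at strong coupling. The first came from the extremal Reissner–Nordström (RN) black hole [1,2], which has a nonzero entropy at zero temperature. The dilaton black branes of Goldstein, Kachru, Prakash and Trivedi [3] remove this entropy, but their full metric is not known in closed form.

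Li and Wu [4] studied a massless fermion in this background numerically, at dilaton coupling $\alpha=1$. They used both the relativistic boundary term and the Lorentz violating one of Laia and Tong [5]. At $q=4$ they found one Fermi surface at each fixed point and fitted a linear dispersion. At the non-relativistic fixed point they also found a flat band and a smaller Fermi momentum. Related numerical results appear in Refs. [6,7].

On the analytic side, Faulkner and Polchinski [8] and Iizuka, Kundu, Narayan and Trivedi [9] showed that such a horizon gives quasiparticles an exponentially small width. A near-horizon argument cannot decide whether a Fermi surface exists, how many there are, or whether the Fermi velocity is nonzero. These questions have been treated in WKB limits [10,11], and in special backgrounds where the static Dirac equation is solvable [12,13].

Here we answer them without a large charge limit or an explicit metric. We also give the analytic treatment of the non-relativistic fixed point and the scaling of the peak height, both left open in Ref. [4]. For the parameters of that paper there turn out to be exactly three relativistic and two non-relativistic Fermi surfaces.

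The key point is that the Einstein equations force the local Fermi momentum to be monotonic in the radius. This lets us adapt an integration by parts of Klaus and Shaw [14], who counted the Zakharov–Shabat eigenvalues of single-hump potentials. We also use the variable phase method, as applied to graphene waveguides in Ref. [15], and Olver's turning point theorem [16].

Section II constructs the background and bounds the critical charge. Section III expresses the Green's functions through a single phase. The results are derived in Section IV, and Section V concludes.

## II. Extremal black branes of the Einstein–Maxwell–dilaton model

### A. The model and its first integrals

We set the AdS radius to one and take, with $\alpha>0$,
$$S=\frac12\int d^4x\sqrt{-g}\,\big[R-2(\partial\phi)^2-e^{2\alpha\phi}F^2+6\big],\tag{1}$$
$$ds^2=-a^2dt^2+\frac{dr^2}{a^2}+b^2d\vec x^{\,2},\qquad A=h(r)\,dt,\qquad h'=\frac{Qe^{-2\alpha\phi}}{b^2}.\tag{2}$$
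Here $Q>0$, and $h$ rises from $0$ at the horizon to $\mu$ at the boundary. With $E=Q^2e^{-2\alpha\phi}/b^4$, the field equations are [3,4]
$$\begin{gathered}(a^2b^2\phi')'=-\alpha b^2E,\qquad (a^2b^2)''=12b^2,\qquad b''=-b\phi'^2,\\ a^2b'^2+\tfrac12(a^2)'(b^2)'=a^2b^2\phi'^2+(3-E)b^2 .\end{gathered}\tag{3}$$

The last two give $(a^2bb')'=(3-E)b^2$. Since $b^2E=Qh'$, there are two first integrals (see also Ref. [17]), whose constants vanish at an extremal horizon. In terms of the local speed of light $c=a/b$ they read
$$a^2b^2\phi'=-\alpha Qh,\qquad a^2b^2(\ln c)'=2Qh .\tag{4}$$
Normalizing $c=1$ at the boundary, we get
$$\phi=\phi_0-\tfrac{\alpha}{2}\ln c .\tag{5}$$

We will use
$$y=\int_r^\infty\frac{dr}{ab},\qquad n=\frac1c,\qquad U=\frac hc ,\tag{6}$$
and denote $d/dy$ by a dot. With $\mathcal E=Qe^{-2\alpha\phi_0}$,
$$\dot h=-\mathcal E\,c^{1+\alpha^2},\qquad \dot c=-2Qh/b^2 .\tag{7}$$

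### B. The scaling solution and its AdS completion

Let $z=1+4/\alpha^2$, $s=\ln b$ and $H=ab'/b$, and define $X$ and $\eta$ by
$$\frac{d\ln c}{ds}=(z-1)X,\qquad E=\frac{3(z-1)}{z+1}\,\eta^4 .\tag{8}$$
Put $p=3+(z-1)X(2-X)$. The last two equations of (3) and the second of (4) become
$$\frac{d\ln H}{ds}=(z-1)X(1-X),\qquad pH^2=3-E,\qquad 2Qh=(z-1)\,c\,b^3HX.\tag{9}$$
Differentiating the last relation, and differentiating $E$ with the help of (5), we find
$$\frac{dX}{ds}=p\,[f(\eta)-X],\qquad \frac{d\eta}{ds}=-(1-X)\eta,\qquad f=\frac{2\eta^4}{z+1-(z-1)\eta^4}.\tag{10}$$
Conversely, (10) and $pH^2=3-E$ imply the first equation of (9), and the steps can be reversed. Every orbit in the open unit square therefore solves (3).

The scaling solution is the saddle $(X,\eta)=(1,1)$, where we write $H=H_*$. Its unstable exponent $\lambda>2$ solves
$$\lambda^2+(z+2)\lambda=2(z+1)(z+2).$$
One branch of the unstable manifold enters the square along $1-X\simeq\lambda(1-\eta)$. This is the perturbation with $d_1<0$ of Refs. [3,4].

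The orbit cannot leave the square, because $dX/ds$ points inward at $X=0,1$ while $\eta$ decreases and stays positive. Hence $\eta\to\eta_\infty<1$ and $X\to f(\eta_\infty)<1$, which forces $\eta_\infty=0$. Near the origin $\eta=O(b^{-1})$ and $X=O(b^{-3})$, so $H\to1$ and $c$ has a finite limit. Thus the AdS completion exists for every $\alpha>0$.

On the unstable manifold $X$ and $\eta$ are analytic in $b^\lambda$, and $dy=-db/(b^2H)$. So there are constants $n_0>0$ and $y_h$ such that, as $y\to\infty$,
$$b\simeq\frac1{H_*y},\qquad n=n_0(y+y_h)^{z-1}\big[1+O(y^{-\lambda})\big],\qquad U=O(y^{-3}).\tag{11}$$
These estimates may be differentiated. Near the boundary $b=y^{-1}[1+O(y^3)]$, and (7) gives
$$n=1+\tfrac23Q\mu y^3+O(y^4),\qquad h=\mu-\mathcal Ey+\tfrac{1+\alpha^2}{6}\,\mathcal EQ\mu\,y^4+O(y^5).\tag{12}$$

Equation (7) also gives
$$\dot U=\frac{Q}{b^2}\,D,\qquad D=2U^2-b^2e^{-2\alpha\phi}.\tag{13}$$
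Since $b^2e^{-2\alpha\phi}$ decreases with $y$, we have $\dot D\ge(4QU/b^2)D$. If $D\ge0$ at some point, then $D\ge0$ at all larger $y$, and $U$ could not be integrable. Therefore **$\dot U<0$ everywhere.**

### C. The critical charge

The charge that will control the Fermi surfaces is defined by
$$q_c\int_{r_h}^\infty\frac{A_t}{a^2}\,dr=q_c\int_0^\infty U\,dy=\frac\pi4 .\tag{14}$$
Let $g=c^{1/(z-1)}$. Equations (5), (8) and (9) give
$$\int_0^\infty U\,dy=e^{-\alpha\phi_0}\sqrt{\frac{z^2-1}{12}}\;J,\qquad J=\int_0^1\frac{g\,dg}{\eta^2}=\frac12+\int_0^1\frac{1-g^2}{\eta^3}\,d\eta .\tag{15}$$
The number $J$ depends only on $\alpha$, so $q_c$ is independent of the charge density.

We now bound $J$ for $\alpha=1$, that is $z=5$. Put $W(\eta)=\eta^3(1-X)/X$, so that $d\ln g/d\eta=-\eta^2/W$. The system (10) becomes $\mathcal R[W]=0$, where
$$\mathcal R[W]=(3W^2+14\eta^3W+7\eta^6)(3-3\eta^4-\eta W)-(3-2\eta^4)\,W\,(3W-\eta\,\partial_\eta W).\tag{16}$$
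Consider the comparison functions
$$W_0=(1-\eta^2)(1+2\eta),\qquad W_-=\tfrac45W_0,\qquad W_+=(1-\eta^2)(1.1+1.2\eta+\eta^2)\le\tfrac{11}{10}W_0 .$$
Substitution gives
$$\mathcal R[W_-]=\tfrac{16}{25}\,\eta(1-\eta^2)P_-,\qquad \mathcal R[W_+]=-\eta(1-\eta^2)(0.033+\eta P_+),\tag{17}$$
with the exact coefficients
$$\begin{aligned}P_-={}&3.6-8.4\eta-1.5\eta^2+61.6\eta^3-16.8\eta^4+1.8125\eta^5-2.05\eta^6-16.8875\eta^7,\\ P_+={}&9.408-20.04\eta-0.262\eta^2+7.281\eta^3+0.73\eta^4+26.246\eta^5\\&-17.576\eta^6+8.26\eta^7-14.2\eta^8+3\eta^9 .\end{aligned}$$

Both polynomials are positive on $[0,1]$. For the first, $P_-\ge3.6-9.9\eta+25\eta^3>1$. For the second,
$$\partial_\eta^2P_+\le52+525\eta^3(1-\eta)+\eta^5(347-579\eta)<110 .$$
Its smallest value at the points $\eta=0,0.1,\dots,1$ is $P_+(0.6)=0.2008\ldots$. Linear interpolation then gives $P_+>0.2-110/800>0$.

Near $\eta=1$ we have $W_-<W<W_+$, because the three functions vanish there with slopes $-4.8$, $-\lambda=-6.31\ldots$ and $-6.6$. Now $\mathcal R$ increases with $\partial_\eta W$. At the largest $\eta<1$ where $W$ met $W_+$ we would have $\mathcal R[W_+]\ge0$, contradicting (17). The same argument applies to $W_-$. Hence $\frac45W_0<W<\frac{11}{10}W_0$ on $(0,1)$.

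Let $g_0$ be the function $g$ built from $W_0$. Then $g_0^{5/4}<g<g_0^{10/11}$. Moreover
$$\partial_\eta\frac{g_0^2}{1+\eta}=-\frac{g_0^2}{W_0},$$
so $g_0$ has $J=1$ exactly. We insert the bounds on $g$ in (15) and use $1-t^\rho\ge\rho(1-t)$ for $0<\rho\le1$, with the reverse inequality for $\rho\ge1$. This yields
$$\tfrac{21}{22}<J<\tfrac98 .\tag{18}$$

In Ref. [4] the fields near the horizon are normalized as $a=5r_*/\sqrt7$, $b=r_*^{1/5}$ and $\phi=-\frac25\ln r_*$, with $r_*=r-r_h$. Equation (5) then fixes $e^{-2\phi_0}=\sqrt7/5$. Thus $q_c=\frac\pi4(25/28)^{1/4}/J$ lies between $0.678$ and $0.7999$, and in particular
$$\tfrac23<q_c<\tfrac45 .\tag{19}$$

## III. Holographic fermions in the extremal background

### A. Bulk equation of motion

After the spin connection is removed, the Dirac equation splits into two blocks related by $k\to-k$ [2,4]. With $M=mb$, $V=qU$ and $u=n\omega+V$, the second block is
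$$\dot{\mathcal A}=M\mathcal A-(u+k)\mathcal B,\qquad \dot{\mathcal B}=-M\mathcal B+(u-k)\mathcal A .\tag{20}$$
For $\psi_{1,2}=(\mathcal A\pm\mathcal B)/\sqrt2$ this reads
$$\dot\psi_1=-k\psi_1+(u+M)\psi_2,\qquad \dot\psi_2=k\psi_2-(u-M)\psi_1 .\tag{21}$$

Write a real solution as $\psi=|\psi|(\cos\varphi,\sin\varphi)$, and let $\delta$ denote a variation of $\omega$, $k$ or $q$. Then (21) implies
$$\dot\varphi=k\sin2\varphi+M\cos2\varphi-u,\tag{22}$$
$$\partial_y\big(|\psi|^2\delta\varphi\big)=2\psi_1\psi_2\,\delta k-|\psi|^2\,\delta u,\tag{23}$$
$$\partial_y(\psi_1^2-\psi_2^2)=4u\psi_1\psi_2-2k|\psi|^2,\qquad \partial_y(\psi_1\psi_2)=(M-u)\psi_1^2+(M+u)\psi_2^2 .\tag{24}$$
At the horizon we impose the in-falling condition $\mathcal A/\mathcal B\to i$ for $\omega\ne0$, and decay for $\omega=0$. Until Section IV D we take $m=0$ and $k>0$.

### B. Boundary terms and fermionic fixed points

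At the relativistic fixed point, $G_{22}=\mathcal A(0)/\mathcal B(0)$ and $G_{11}=-1/G_{22}$. At the non-relativistic one, the eigenvalues of the Green's function are $G_\pm=(G_{11}\mp1)/(1\pm G_{11})$ [4,5].

Define a complex phase $\vartheta(\omega,k)$ by $\tan\vartheta=\psi_2(0)/\psi_1(0)$. All four functions then take the form
$$G^{(j)}=-\cot\Big(\vartheta-\frac{j\pi}4\Big)=G_+,\ G_{22},\ G_-,\ G_{11}\qquad\text{for } j\equiv0,1,2,3 \pmod 4 .\tag{25}$$

The map $(\omega,q)\to(-\omega,-q)$ sends $\vartheta\to-\bar\vartheta$, so we state the results for $q>0$. Reference [4] has $qA_t<0$. To compare with it, one reverses $\omega$ and exchanges $G_{11}$ with $G_{22}$.

## IV. Analytical results

### A. General behavior of the spectral functions

#### 1. Zero frequency

Let $\psi^0=e^{-ky}(\ell_1,\ell_2)$ be the decaying solution, normalized by
$$\ell_1(y)=1-\int_y^\infty V\ell_2\,dt,\qquad \ell_2(y)=\int_y^\infty e^{-2k(t-y)}V\ell_1\,dt .\tag{26}$$
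Since $V$ is integrable, the iteration of (26) converges uniformly for $y\ge0$ and $k\ge0$. The solution is continuous at $k=0$ and analytic for $k>0$.

Fix its angle by $\varphi(\infty)=0$, and put $\vartheta_0(k)=\varphi(0)$. At $k=0$, Eq. (22) gives $\vartheta_0=\int V\,dy=\pi q/4q_c$. As $k\to\infty$, $\ell\to(1,0)$ uniformly, so $\vartheta_0\to0$.

As in Ref. [2], introduce the overlap integrals
$$\mathcal N=\int_0^\infty n|\psi^0|^2dy,\qquad Z=\frac{|\psi^0(0)|^2}{\mathcal N},\qquad v=\frac1{\mathcal N}\int_0^\infty2\psi^0_1\psi^0_2\,dy .\tag{27}$$
The integrand of $v$ oscillates when $q$ is large, so the sign of $v$ is not evident. Following the idea of Ref. [14], we substitute $\psi_1=(k\psi_2-\dot\psi_2)/V$ and integrate by parts:
$$\mathcal Nv=\frac{\psi^0_2(0)^2}{V(0)}+\int_0^\infty\Big(\frac{2k}V-\frac{\dot V}{V^2}\Big)(\psi_2^0)^2\,dy .\tag{28}$$
There is no term from infinity, because (26) gives $\ell_2=O(V)$.

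The right side is positive since $\dot V<0$. Also $n>1$ for $y>0$, so $0<v<1$. Integrating (23), we obtain
$$\partial_k\vartheta_0=-v/Z<0,\qquad \partial_q\vartheta_0>0 .\tag{29}$$
Thus **$\vartheta_0(k)$ decreases strictly from $\pi q/4q_c$ to $0$.** For $k\ge V(0)=q\mu$, the first identity in (24) makes $\psi_1^2-\psi_2^2$ decrease to zero, so that $\vartheta_0<\pi/4$ there.

#### 2. Nonzero frequency

We treat two limits together, with real $\omega\neq0$:

- **(a)** $\omega\to0$, with $k$ in a compact subset of $(0,\infty)$;
- **(b)** $k\to\infty$, with $\omega$ in a compact set that excludes $0$.

All $o(1)$ terms below are uniform on these sets. Define
$$I(\omega,k)=\int_{n|\omega|<k}\sqrt{k^2-n^2\omega^2}\;dy .\tag{30}$$
The argument does not use the sign of $q$, so by symmetry we may take $\omega>0$.

In case (a) choose $y_0\to\infty$ with $\omega y_0^z\to0$, and in case (b) take $y_0=0$. For $y\ge y_0$ we then have $u+k>k/2$. The function $\kappa^2=k^2-u^2$ has a single simple zero $y_t\to\infty$ in this range. Put $\Lambda=ky_t$. The substitution $\mathcal A=\sqrt{u+k}\,w$ turns (20) into
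$$\ddot w=(\kappa^2+\varrho)w,\qquad \varrho=\sqrt{u+k}\;\partial_y^2(u+k)^{-1/2},\qquad \mathcal B=-\frac{\dot{\mathcal A}}{u+k}.\tag{31}$$

Let $\frac23|\zeta|^{3/2}=\big|\int_y^{y_t}|\kappa|\,dy\big|$, with $\zeta>0$ for $y<y_t$, and let
$$\mathcal V=\int_{y_0}^\infty\Big|\,|\kappa|^{-1/2}\partial_y^2|\kappa|^{-1/2}-\frac{\varrho}{|\kappa|}-\frac{5|\kappa|}{16|\zeta|^3}\Big|\,dy .\tag{32}$$
Olver's theorem (Ref. [16], Chapter 11, Theorem 3.1) provides real solutions
$$w_1=\sqrt\pi\,(\zeta/\kappa^2)^{1/4}\,[\mathrm{Bi}(\zeta)+\epsilon_1],\qquad w_2=\sqrt\pi\,(\zeta/\kappa^2)^{1/4}\,[\mathrm{Ai}(\zeta)+\epsilon_2].\tag{33}$$
Here $\epsilon_i$ and $d\epsilon_i/d\zeta$ are bounded by $e^{C\mathcal V}-1$ times the envelopes of the corresponding Airy function and its derivative, with $C$ an absolute constant.

On $[y_0,y_t/2]$, $\kappa$ is comparable to $k$ and $\partial_y^lu=O\big(k(1+y)^{-l}\big)$ by (11). This range contributes $O\big(1/[k(1+y_0)]\big)$ to $\mathcal V$. For $t=y/y_t\ge\frac12$, the ratio $u/k$ approaches $t^{z-1}$ together with its derivatives. The rescaled integrand is then $\Lambda^{-1}$ times a function that is $O(|t-1|^{-1/2})$ near $t=1$ and $O(t^{-z-1})$ at infinity. Hence $\mathcal V\to0$.

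The in-falling solution $\psi$ has $w\propto|\kappa|^{-1/2}e^{i\int|\kappa|}$ at infinity. It therefore corresponds to $w_1+[i+o(1)]w_2$. We compare it with the real solution $\chi$ defined by
$$\frac{\dot w}{w}=-(2k\dot u)^{1/3}\,\frac{\mathrm{Bi}'(0)}{\mathrm{Bi}(0)}\qquad\text{at } y=y_t .$$
This condition is smooth in $(\omega,k)$, and by (33) it selects $w_1+o(1)w_2$. Multiply both solutions by $e^{-I}/\sqrt2$. Since $w_1\dot w_2-\dot w_1w_2=1+o(1)$, their constant Wronskian is
$$\chi_1\psi_2-\chi_2\psi_1=\tfrac12[i+o(1)]\,e^{-2I}.$$

Next we show that $\int_{y_0}^{y_t}\kappa\,dy=I-ky_0+o(1)$. Replace $V$ by $\tau V$ with $0\le\tau\le1$. The $\tau$ derivative of the integral is $-\int uV\,dy/\kappa$. Its part with $y<y_t/2$ tends to zero by dominated convergence, and the rest is $O(y_t^{-2})$. At $\tau=0$ the claim follows from the choice of $y_0$.

Consequently both $\psi$ and $\chi$ equal $e^{-ky_0}[(1,0)+o(1)]$ at $y_0$. Since $\int_0^{y_0}|u-V|\,dy\to0$, Gronwall's inequality shows that both equal $\psi^0+o(e^{-ky})$ on $[0,y_0]$.

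Let $\theta(\omega,k)=\vartheta_0(k)+o(1)$ be the real angle of $\chi(0)$. Then $\tan(\vartheta-\theta)$ is the Wronskian divided by $\chi_1\psi_1+\chi_2\psi_2$ at $y=0$, so
$$\vartheta=\theta+\frac{i+o(1)}{2|\psi^0(0)|^2}\,e^{-2I}.\tag{34}$$

To differentiate $\theta$, integrate (23) for $\chi$ over $[0,y_t]$. By (33), $|\chi|\le Ce^{-\gamma ky}$ on this interval for some fixed $\gamma>0$. The variation of the angle at $y_t$ grows at most as a power of $\Lambda$, so the endpoint term is exponentially small. Dominated convergence in the variable $ky$ gives
$$\partial_\omega\theta=\frac{1+o(1)}Z,\qquad \partial_k\theta=-\frac{v+o(1)}Z .\tag{35}$$
In case (a), $\theta$ therefore extends to a $C^1$ function across $\omega=0$.

The same interpolation in $\tau$ removes the $O(y^{-\lambda})$ term of $n$ from (30). In case (a) we obtain
$$I=C_z\,k\Big(\frac{k}{n_0|\omega|}\Big)^{\alpha^2/4}-ky_h+o(1),\qquad C_z=\int_0^1\sqrt{1-t^{2z-2}}\,dt .\tag{36}$$
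In case (b) the first term gives $I$ with relative error $o(1)$. That term has the scaling found in Refs. [8,9].

### B. Relativistic fermionic fixed point

A Fermi momentum is a pole of $G^{(j)}(0,k)$ at $k>0$. By (25) and the monotonicity of $\vartheta_0$, we have a complete list.

**Result 1.** *For every $\alpha>0$ and $q>0$, the equation $\vartheta_0(k_j)=j\pi/4$ has a positive solution exactly when*
$$1\le j<q/q_c .\tag{37}$$
*The solution is unique and simple, lies below $q\mu$, and increases strictly with $q$. The relativistic Fermi momenta are the $k_j$ with odd $j$. They alternate between $G_{22}$ and $G_{11}$, and their number is $\lceil q/2q_c-1/2\rceil$.*

Let $v_j$, $Z_j$ and $\mathcal N_j$ be the values of (27) at $k_j$. By (35) and the implicit function theorem, $\theta=j\pi/4$ defines a $C^1$ curve $\omega_j(k)$ through $(0,k_j)$. Near this point the mean value theorem gives
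$$\theta-j\pi/4=[1+o(1)]\,\frac{\omega-\omega_j(k)}{Z_j}.$$
We insert this and (34) into (25).

**Result 2.** *For each $j$ in (37), as $(\omega,k)\to(0,k_j)$ through real values,*
$$G^{(j)}=\frac{-Z_j\,[1+o(1)]}{\omega-\omega_j(k)+i\Gamma},\qquad \Gamma=\frac{e^{-2I(\omega,k)}}{2\mathcal N_j},\tag{38}$$
*where $\omega_j(k)=v_j(k-k_j)+o(k-k_j)$, $Z_j>0$ and $0<v_j<1$.*

Because (34) controls $\mathrm{Im}\,\vartheta$ separately, the spectral function is $Z_j\Gamma/[(\omega-\omega_j)^2+\Gamma^2]$ with relative error $o(1)$. At the center of the peak it equals $2|\psi^0(0)|^2e^{2I}[1+o(1)]$. Therefore
$$\ln \mathrm{Im}\,G^{(j)}\big(\omega_j(k),k\big)\simeq2C_zk_j\Big(\frac{k_j}{n_0v_j|k-k_j|}\Big)^{\alpha^2/4}.\tag{39}$$
The peak height has an essential singularity at $k_j$, so no power law describes it. This is the scaling that could not be fitted in Ref. [4].

As a check on (37), consider the five-dimensional background of Gubser and Ren [13], whose Dirac equation also has the form (20). There $U\propto r/\sqrt{r^2+2Q^2}$ is monotonic, and
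$$\int U\,dy=\int_0^\infty\frac{\sqrt2\,Q\,dr}{r^2+2Q^2}=\frac\pi2 .$$
Thus $q_c=\frac12$, and the surface $j=2l+1$ exists for $q>l+\frac12$. This agrees with their exact result $k_F\propto q-l-\frac12$.

### C. Non-relativistic fermionic fixed point

The derivation above applies equally to even $j$, which by (25) are the poles of $G_\pm$.

**Result 3.** *The non-relativistic fixed point has exactly $\lceil q/2q_c\rceil-1$ Fermi surfaces, each obeying (38) and (39). The Fermi momenta of the two fixed points interlace:*
$$q\mu>k_1^{\rm rel}>k_2^{\rm nonrel}>k_3^{\rm rel}>k_4^{\rm nonrel}>\cdots .\tag{40}$$
*The first non-relativistic Fermi surface appears at exactly twice the charge of the first relativistic one.*

This is the precise form, in this background, of the suppression seen numerically in Refs. [4,5,7].

For the background of Ref. [4], Eq. (19) gives $5<q/q_c<6$ at $q=4$, and $2<q/q_c<3$ at $q=2$. The complete lists are as follows.

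| Charge | Relativistic | Non-relativistic |
|---|---|---|
| $q=4$ | $k_1,\ k_3,\ k_5$ | $k_2,\ k_4$ |
| $q=2$ | $k_1$ | $k_2$ |

With the signs of Ref. [4], $G_{22}$ at positive $k$ contains only $j\equiv3 \pmod 4$. The reported momentum $0.7565$ is therefore $k_3$, and the smaller non-relativistic value $0.3509$ is $k_4$. These two are absent at $q=2$, which accounts for the reported disappearance of the Fermi sea. One Fermi surface nevertheless survives at each fixed point. At $q=6$, Eq. (19) gives exactly two poles in this component, as found in Ref. [6].

We turn to the flat band, which is the branch $j=0$ in the limit (b). By (33), the angle $\varphi$ of $\chi$ is $o(1)$ on $0\le y\le1$. Suppose $\omega+q\mu=O(1/k)$, so that $|u|\le C(k^{-1}+y)$ on this interval. Integrating (22) from $y=1$ toward the boundary gives
$$|\varphi|\le C\,(k^{-2}+y/k)+e^{-k(1-y)}.$$
Write (22) as $\dot\varphi-2k\varphi=-u+O(k|\varphi|^3)$ and integrate against $e^{-2ky}$. We find
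$$\theta=\int_0^1e^{-2ky}\,n\,(\omega+qh)\,dy+O(k^{-6}).\tag{41}$$

By (35), $\theta$ increases with $\omega$, and its zero follows on inserting (12) into (41). Equations (26) and (27) give $Z\simeq2k$ and $\mathcal N\simeq1/2k$.

**Result 4.** *As $k\to\infty$ with $\omega$ near $-q\mu$,*
$$G_+=\frac{-2k\,[1+o(1)]}{\omega-\omega_0(k)+ik\,e^{-2I(\omega,k)}},\qquad \omega_0=-q\mu+\frac{q\mathcal E}{2k}+\frac{(2-\alpha^2)\,q\mathcal EQ\mu}{4k^4}+O(k^{-5}).\tag{42}$$

The band approaches the chemical potential only as $1/k$, with a coefficient set by the boundary electric field. The logarithm of its width scales as $-k^{1+\alpha^2/4}$.

Reference [4] located the band at $3.237$ for $|q\mu|\approx3.37$, and at $1.62$ for $|q\mu|\approx1.686$. These offsets have the sign predicted by (42), and they are proportional to $q$, as expected at a common momentum.

### D. Effect of a bulk mass

Finally we show that the positivity of all Fermi velocities is special to $m=0$. Take $m>0$, $\omega=0$ and the standard relativistic quantization. We let $k$ have either sign, with $k>0$ describing $G_{22}$ and $k<0$ describing $G_{11}$.

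Let $\varphi_b$ be the angle of the source-free solution, which has $\mathcal A\simeq y^m$ and $\varphi_b(0)=\pi/4$. Let $\varphi_h$ be the angle of the decaying solution. It tends to $0$, $-\pi/4$ or $-\pi/2$ at the horizon for $k>0$, $k=0$ or $k<0$. At $k=0$ this solution falls as $y^{-\nu}$ with $\nu=m/H_*$, and every independent solution has $\varphi\to\pi/4$ modulo $\pi$. The Fermi momenta are the $k\ne0$ at which
$$\Delta(k,q)=\varphi_h(1)-\varphi_b(1)\in\pi\mathbb Z .$$

For bounded $q$, Eq. (11) gives a $Y$ such that $M>V$ for $y\ge Y$. The second identity in (24) then shows that the decaying solution has $\psi_1\psi_2<0$ there. Hence $-\pi/2<\varphi_h<0$ on $[Y,\infty)$ for all $k$. Any limit of $\varphi_h$ as $k\to0$ is a $k=0$ solution confined to the closure of this range, so it is the decaying one. Thus $\Delta$ is continuous at $k=0$.

At $q=0$ the same identity gives $0<\varphi_b<\pi/2$ and $-\pi/2<\varphi_h<0$ everywhere, so $-\pi<\Delta<0$. By (23), $\Delta$ increases strictly with $q$. Integrating (22) over $[1,2]$ shows that it is unbounded. Each equation $\Delta=l\pi$, with $l=0,1,\dots$, therefore defines a continuous curve $q_l(k)>0$.

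On such a curve $\psi_1^2-\psi_2^2$ vanishes at both ends, so (24) requires $\mu q_l>|k|$. For $k\neq0$, Eq. (23) gives
$$\frac{dq_l}{dk}\int_0^\infty U|\psi|^2dy=\int_0^\infty2\psi_1\psi_2\,dy .\tag{43}$$
For $k<0$ we substitute $\psi_2=(\dot\psi_1+k\psi_1)/(V+M)$ and integrate by parts:
$$\int_0^\infty2\psi_1\psi_2\,dy=\int_0^\infty\Big[\frac{2k}{V+M}+\frac{\dot V+\dot M}{(V+M)^2}\Big]\psi_1^2\,dy<0 .\tag{44}$$
This also holds at $k=0$ if $\nu>\frac12$. If $\nu\le\frac12$, the left side at $k=0$ is $-\infty$.

Since $\psi_1\psi_2<0$ for $y\ge Y$, Fatou's lemma keeps the left side negative for small $k>0$. So $q_l(k)$ decreases strictly up to some positive $k$, and it tends to infinity as $k\to\pm\infty$. It therefore attains a minimum $q_l^*<q_l(0)$ at a positive momentum.

**Result 5.** *For every $m>0$, $G_{11}$ has exactly one Fermi momentum for each $l$ with $q_l(0)<q$, and all are simple. In $G_{22}$, the branch $l$ gives no Fermi momentum for $q<q_l^*$ and at least two for $q_l^*<q<q_l(0)$. At $q=q_l^*$ it gives a Fermi surface of nonzero radius at which the velocity $v$ of (27) vanishes.*

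This is consistent with the Rashba-type spin splitting of massive bulk fermions discussed in Ref. [11].

## V. Conclusion

For a massless probe fermion in the extremal dilaton black brane, one monotonic phase determines the Fermi surfaces of both fixed points. Their number is fixed by $\int A_t\,dr/a^2$, and their momenta interlace. Each carries a quasiparticle with linear dispersion and the width (38). The flat band is the branch $j=0$ of the same phase.

The counting and interlacing extend beyond the action (1). For any scalar potential and any gauge coupling function $\mathcal F(\phi)$ in place of $e^{2\alpha\phi}$, the potential drops out of the second relation in (4). That relation, and hence (13), holds whenever $a^2b^2(\ln c)'$ vanishes at the horizon. Equations (37) and (40) then follow if the horizon lies at $y=\infty$, $U$ is integrable, and $b^2/\mathcal F$ does not increase toward the horizon.

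All results concern the probe limit and real frequencies. For $m>0$ we have an exact count in one spin component and only a lower bound in the other. An exact count there, and the non-relativistic fixed point at nonzero mass, remain open.
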